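\documentclass[11pt]{article}

\usepackage{amsthm,amsfonts,amsmath,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\len}{\textsc{Length}}
\newcommand{\pen}{\textsc{Penalty}}
\newcommand{\cost}{\textsc{Cost}}
\newcommand{\etal}{{\em et al.}\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{A Short Reduction to Bounded Treewidth for\\ Planar Prize-Collecting Steiner Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
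\maketitle

\begin{abstract}
  We give a short proof that approximating prize-collecting Steiner
  forest or tree in planar graphs reduces, at a loss of a factor
  $1+\eps$, to approximating the same problem in graphs of bounded
  treewidth. This theorem is due to Chekuri, Ene and Korula
  \cite{CEK} and to Bateni, Hajiaghayi and Marx \cite{BHM-pc}. Their
  proofs combine two primal-dual procedures with the brick structure
  theorem of Borradaile, Klein and Mathieu \cite{BKM}. Ours uses one
  clustering step, analyzed by a brief induction, and a direct
  construction of the Steiner spanner that needs neither bricks nor
  the structure theorem. Apart from textbook facts, the only result
  quoted without proof is contraction decomposition for planar graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Prize-collecting problems allow a network designer to give up a
connection requirement for a price. The input is an undirected graph
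$G=(V,E)$ with non-negative edge lengths $c$. In the prize-collecting
Steiner forest problem, each pair of vertices $uv$ has a penalty
$\pi(uv)\ge 0$, and we seek a forest that minimizes its length plus the
penalties of the pairs it leaves disconnected. The prize-collecting
Steiner tree problem is the case in which all pairs of positive penalty
contain a common root $r$; only the tree containing $r$ need then be
kept. With large penalties we recover Steiner forest and Steiner tree.
These are APX-hard in general, but in planar graphs each has a polynomial
time approximation scheme (PTAS) \cite{BKM,BHM}.

The subject of this paper is the following theorem, the main result of
Chekuri, Ene and Korula \cite{CEK}. It was proved independently by Bateni,
Hajiaghayi and Marx \cite{BHM-pc}, and the two papers were merged in
\cite{BCEHKM}.

\begin{theorem}\label{thm:reduction}
  Suppose that for every fixed $\tau$, prize-collecting Steiner forest
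  has a polynomial-time $\rho$-approximation in graphs of treewidth at
  most $\tau$. Then for every fixed $\eps>0$ it has a polynomial-time
  $\rho(1+\eps)$-approximation in planar graphs. The same implication
  holds for prize-collecting Steiner tree.
\end{theorem}

In bounded treewidth the tree problem is solved exactly by dynamic
programming \cite{CEK}, so the theorem gives a PTAS for it in planar
graphs. The forest problem is APX-hard already in series-parallel graphs
\cite{BHM-pc}.

Our contribution is a simpler proof of Theorem~\ref{thm:reduction}. The
proofs in \cite{CEK,BHM-pc} have three substantial parts. A primal-dual
algorithm for terminal pairs decides which pairs are worth connecting. A
second primal-dual algorithm clusters the resulting trees. Finally, a
spanner is built around each tree, using the mortar graph and the
structure theorem for bricks \cite[Theorem~10.7]{BKM}, whose lengthy proof
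both papers take as given. We remove the first part, give a half-page
proof of the second, and replace the third by a direct argument with
three short cases.

\begin{remark}
  The reduction is deterministic. The treewidth it produces is doubly
  exponential in $1/\eps$, whereas \cite{BKM} leads to a bound
  exponential in a polynomial in $1/\eps$. This does not affect
  Theorem~\ref{thm:reduction}, where $\eps$ is fixed. We do not treat the
  extension to submodular penalties in \cite{BHM-pc}.
\end{remark}

\subsection{Overview of Techniques}

We assume that $1/\eps\ge 4$ is an integer and, after scaling, that the
input lengths and penalties are integers. Parallel edges are allowed, and
loops are discarded whenever they arise. Any subgraph $F$ may serve as a
solution, since passing to a spanning forest does no harm. We write
$\len(F)$ for its length, $\pen(F)$ for the penalty of the pairs it does
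not connect, and $\cost(F)$ for their sum. The minimum cost is $\opt$.

Like the earlier proofs, we work in the framework of Klein \cite{Klein08}:
\begin{enumerate}
\item Find a subgraph $H$ of small length that contains a near-optimal
  solution.
\item Contract a small fraction of the length of $H$ to make the
  treewidth bounded.
\item Solve the contracted instance, and buy the contracted edges.
\end{enumerate}
The difficulty is in the first step, for which we use two tools.

\head{The spanner:} The first tool handles the vertices of a single tree.

\begin{definition}
  A subgraph $H\subseteq G$ \emph{$\alpha$-preserves} a set
  $X\subseteq V(G)$ if for every subgraph $F\subseteq G$ there is a
  subgraph $F'\subseteq H$ with $\len(F')\le\alpha\cdot\len(F)$ that
  connects every two vertices of $X$ connected by $F$.
\end{definition}

\begin{theorem}\label{thm:spanner}
  For every fixed $\eps$ there are a constant $f(\eps)$ and a
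  polynomial-time algorithm that, given a planar graph $G$ and a tree
  $T\subseteq G$, finds a subgraph $H_T\supseteq T$ of length at most
  $f(\eps)\cdot\len(T)$ that $(1+\eps)$-preserves $V(T)$.
\end{theorem}

The version of this theorem used in \cite{CEK,BHM-pc} has an additional
error term $\eps\cdot\len(T)$. Its proof rebuilds a solution so that it
touches the boundary of each brick only a bounded number of times. A
spanner does not need such a strong property. By a classical lemma of
Borchers and Du \cite{BD}, it is enough to preserve each tree with a
bounded number of terminals, one at a time. In such a tree we can afford
to move \emph{every} terminal by a small fraction of the tree's length.
We cut the graph into strips, each lying between two nearly shortest
paths. If a strip is narrow at all the terminals, we move them to one
side and use that side as the tree. If it is wide at some terminal, the
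whole tree is confined to a region comparable to the width there, and a
bounded number of portals suffices.

\head{Clustering:} The second tool supplies the trees. Take any solution
$F_0$, and give each of its components a potential equal to $1/\eps$
times its length plus $1/\eps$ times the penalties of the pairs leaving
it. One run of prize-collecting clustering merges these components into
larger trees. Each tree $K$ of an optimal solution then stays with one of
the larger trees, apart from components of total potential at most
$\len(K)$. For these we can afford both to buy the edges and to pay the
penalties. The subgraph $H$ obtained has length proportional to
$\cost(F_0)$, so we can start from the empty solution and iterate. No
approximation algorithm for general graphs is needed.

\head{Other related work:} Contraction decomposition is due to Klein
\cite{Klein08} and to Demaine, Hajiaghayi and Mohar \cite{DHM}. Subgraphs
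that preserve the Steiner trees of all terminal subsets go back to the
Euclidean banyans of Rao and Smith \cite{RS}; Bartal and Gottlieb
\cite{BG} build them in doubling metrics by way of shallow Steiner trees.
Kisfaludi-Bak and Marx \cite{KM} recently carried the mortar graph
approach over to geometric intersection graphs. Le \cite{Le} embeds planar
graphs stochastically into graphs of treewidth $O(\log n/\eps)$, which
gives a randomized PTAS for prize-collecting Steiner tree and for many
other problems. This does not yield Theorem~\ref{thm:reduction}, whose
hypothesis concerns constant treewidth only.

\head{Relation to earlier proofs:} Many of our ingredients are borrowed.
The clustering guarantee (Lemma~\ref{lem:cluster}) is in essence that of
Bateni, Hajiaghayi and Marx \cite{BHM}, and its algorithm is the moat
growing of Goemans and Williamson \cite{GW}. Eisenstat, Klein and Mathieu
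\cite{EKM} describe this algorithm by contractions and length reductions,
as we do. Our analysis is in the local-ratio style of
\cite{BarYehuda,Gutner}. Inflated penalties serve as potentials in
\cite{ABHK,CEK,BHM-pc}, and improving an approximation by feeding it back
in is a familiar device (see, for example, \cite{TVZ}). Strips and the
rule for selecting columns come from Klein \cite{Klein06} and \cite{BKM},
and buying a Steiner tree for every subset of portals comes from
\cite{BKM}. To our knowledge, the new points are the proof of
Lemma~\ref{lem:strip}, which replaces the structure theorem, and the
observation that a single clustering step, with a direct inductive proof,
does the work of both primal-dual phases.

\head{Outline:} Section~\ref{sec:cluster} treats clustering.
Section~\ref{sec:reduction} derives Theorem~\ref{thm:reduction} from it
and Theorem~\ref{thm:spanner}, which is proved in
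Section~\ref{sec:spanner}. Appendix~\ref{app:bd} recalls the proof of the
Borchers--Du lemma.

\section{A Local-Ratio Algorithm for Prize-Collecting Clustering}
\label{sec:cluster}

In this section $G$ need not be planar. We write $c(\cdot)$ for total
length, because the lengths will change. For subgraphs $K$ and $T$, we
write $\phi(K\setminus T)$ for the sum of $\phi$ over
$V(K)\setminus V(T)$.

\begin{lemma}\label{lem:cluster}
  Given a graph $G=(V,E)$ with rational lengths $c\ge 0$ and vertex
  potentials $\phi\ge 0$, one can find in polynomial time a forest
  $Z\subseteq G$ on vertex set $V$ such that
  \begin{enumerate}
  \item[(i)] $c(Z)\le 2\phi(V)$, and
  \item[(ii)] for every connected subgraph $K\subseteq G$, some
    component $T$ of $Z$ has $\phi(K\setminus T)\le c(K)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $A$ be the set of vertices of positive potential. If $A$ is empty,
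  take $Z$ edgeless. If some edge $e$ has length zero, contract it, give
  the merged vertex the sum of the two potentials, recurse, and add $e$
  to the result. Both properties carry over, because the image of $K$ is
  connected and no longer than $K$.

  Otherwise, let $\varDelta>0$ be the largest number for which
  \[
    c'(uv)=c(uv)-\varDelta\cdot|\{u,v\}\cap A|
    \qquad\text{and}\qquad
    \phi'=\phi-\varDelta\cdot\mathbf{1}_A
  \]
  are non-negative. Recurse on $(c',\phi')$ to get a forest $Z'$. As long
  as some vertex outside $A$ has degree one in the forest, delete its
  edge. Call the result $Z$. Vertices of $A$ that are connected in $Z'$
  remain connected in $Z$.

  Every leaf of $Z$ is in $A$, so $\sum_{v\in A}\deg_Z(v)\le 2|A|$. This
  gives (i):
  \[
    c(Z)=c'(Z)+\varDelta\sum_{v\in A}\deg_Z(v)
    \le 2\phi'(V)+2\varDelta|A|=2\phi(V).
  \]
  Property (ii) is trivial if $K$ is a single vertex. Otherwise every
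  vertex of $K$ is incident to an edge of $K$. Let $T'$ be the component
  of $Z'$ that the recursion provides for $K$, and let $T$ be a component
  of $Z$ containing $A\cap V(T')$. Then
  \[
    \phi(K\setminus T)\le\phi(K\setminus T')
    \le\phi'(K\setminus T')+\varDelta|A\cap V(K)|
    \le c'(K)+\varDelta|A\cap V(K)|\le c(K).
  \]

  No step increases $|A|$, and each subtraction either decreases $|A|$ or
  is followed by a contraction. Hence the recursion ends within $3|V|$
  steps. Each step at most doubles the common denominator of the numbers
  involved, so the running time is polynomial.
\end{proof}

\section{The Reduction to Bounded Treewidth}
\label{sec:reduction}

\subsection{Clustering Trees and Penalties Together}

\begin{theorem}\label{thm:light}
  Given a planar instance of prize-collecting Steiner forest and any
  solution $F_0$, one can find in polynomial time a spanning subgraph $H$
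  with $\len(H)\le (5f(\eps)/\eps)\cdot\cost(F_0)$ that contains a
  solution of cost at most $(1+2\eps)\opt$.
\end{theorem}
\begin{proof}
  Regard $F_0$ as a forest on vertex set $V$, and call its components
  \emph{blocks}. Contract each block $B$ to a vertex of potential
  \[
    \phi(B)=\frac1\eps\Bigl(\len(B)+\sum_{u\in B,\ v\notin B}\pi(uv)\Bigr).
  \]
  The total potential is at most $2\cost(F_0)/\eps$. Apply
  Lemma~\ref{lem:cluster} to obtain $Z$. Then $W=F_0\cup Z$ is a forest
  in $G$ of length at most $5\cost(F_0)/\eps$. Let $H$ be the union of
  the spanners $H_T$ of Theorem~\ref{thm:spanner} over all components $T$
  of $W$. It contains $W$ and satisfies the length bound.

  Let $F^*$ be an optimal forest and let $K$ be one of its trees. Apply
  property (ii) to the image of $K$ in the contracted graph. We get a
  component $T$ of $W$ such that the blocks that meet $K$ but do not lie
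  in $T$ have total potential at most $\len(K)$. Call these blocks
  \emph{stray}. In place of $K$, we do the following:
  \begin{enumerate}
  \item[(a)] Buy a subgraph of $H_T$ of length at most $(1+\eps)\len(K)$
    that connects $V(K)\cap V(T)$.
  \item[(b)] For each stray block $B$, buy $B$ and pay the penalty of
    every pair with exactly one end in $B$. This costs $\eps\phi(B)$ per
    block, and so at most $\eps\cdot\len(K)$ in all.
  \end{enumerate}
  Consider a pair connected by $K$. If both of its ends are in $T$, it is
  connected in (a). Otherwise it has an end in a stray block, and it is
  connected or paid for in (b). Doing this for every $K$ gives a solution
  in $H$ of cost at most $(1+2\eps)\len(F^*)+\pen(F^*)\le(1+2\eps)\opt$.
\end{proof}

\subsection{Contracting and Iterating}

As in the earlier proofs, the passage to bounded treewidth uses the
following result.

\begin{theorem}[\cite{Klein08,DHM}]\label{thm:contraction}
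  Given a planar graph $H$ and an integer $p\ge 2$, one can partition
  $E(H)$ in polynomial time into sets $E_1,\dots,E_p$ such that each
  contracted graph $H/E_i$ has treewidth $O(p)$.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:reduction}}
  We describe one \emph{round}, which turns a solution $F_0$ into a
  solution $F_1$. Compute $H$ by Theorem~\ref{thm:light}, and apply
  Theorem~\ref{thm:contraction} with $p=\lceil 5f(\eps)/\eps^2\rceil$.
  The set $E_i$ of least length has $\len(E_i)\le\eps\cdot\cost(F_0)$.
  Give each pair of distinct vertices of $H/E_i$ the total penalty of the
  original pairs that map to it. This instance has bounded treewidth, and
  its optimum is at most $(1+2\eps)\opt$. Run the $\rho$-approximation on
  it, and let $F_1$ be the output together with $E_i$. Then $F_1$
  connects every pair whose images coincide or are connected by the
  output. Hence
  \begin{equation}\label{eq:round}
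    \cost(F_1)\le\rho(1+2\eps)\opt+\eps\cdot\cost(F_0).
  \end{equation}

  Start with $F_0$ edgeless. Whenever a round gives
  $\cost(F_1)<\cost(F_0)/2$, replace $F_0$ by $F_1$ and run another
  round. Costs are non-negative integers, so there are at most
  $2+\log_2(1+\sum\pi(uv))$ rounds. In the last one
  $\cost(F_0)\le 2\cost(F_1)$, and \eqref{eq:round} gives
  \[
    \cost(F_1)\le\rho\,\frac{1+2\eps}{1-2\eps}\,\opt\le\rho(1+8\eps)\opt.
  \]
  Rescaling $\eps$ proves the theorem for forests.

  If all pairs of positive penalty contain $r$, then in $H/E_i$ they all
  contain the image of $r$. So for a prize-collecting Steiner tree
  instance, every call is to a prize-collecting Steiner tree instance,
  and we output a spanning tree of the component of $r$ in the final
  solution.
\end{proofof}

\begin{remark}
  One round is enough if $F_0$ is a constant-factor approximation, such
  as that of Hajiaghayi and Jain \cite{HJ}.
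\end{remark}

\section{Building the Spanner: A Proof of Theorem~\ref{thm:spanner}}
\label{sec:spanner}

We build a spanner first for a strip, then for a disc, and finally for a
tree. Throughout this section,
\[
  k=2^{1/\eps},\qquad \delta=\frac{\eps}{4k},\qquad \alpha=(1+\eps)^2 .
\]
The following lemma lets us deal with $k$ terminals at a time. Its short
proof is in Appendix~\ref{app:bd}.

\begin{lemma}[Borchers and Du \cite{BD}]\label{lem:bd}
  Let $K$ be a tree and $X\subseteq V(K)$ a nonempty set. There are
  subtrees $K_j$ of $K$ and sets $Y_j\subseteq X\cap V(K_j)$ with
  $|Y_j|\le k$, such that the sets $Y_j$ form a connected hypergraph on
  $X$ and $\sum_j\len(K_j)\le(1+\eps)\len(K)$.
\end{lemma}

\head{Shortcuts.} Let $P$ be a path, and write $P[u,v]$ for its subpath
between $u$ and $v$. A \emph{chord} of $P$ is a path with both ends on $P$
and no inner vertex on $P$; the edges of $P$ count as chords. A chord $Q$
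with ends $u,v$ is a \emph{shortcut} of $P$ if
$(1+\delta)\len(Q)<\len(P[u,v])$.

\begin{proposition}\label{prop:flat}
  If a tree $K$ meets $P$ and contains no shortcut of $P$, then
  $V(K)\cap V(P)$ lies on a subpath of $P$ of length at most
  $(1+\delta)\len(K)$.
\end{proposition}
\begin{proof}
  Let $u$ and $v$ be the first and last vertices of $P$ that are in $K$.
  The $u$--$v$ path in $K$ is a concatenation of chords, none of which is
  a shortcut. Now use the triangle inequality along $P$.
\end{proof}

\subsection{A Spanner for a Strip}

A \emph{strip} is a graph $R$ with a path $S$ from $x$ to $y$, such that
$S$ has a shortcut and every shortcut of $S$ has ends $x$ and $y$. We fix
a shortest shortcut $N$, and let $C$ be the cycle $S\cup N$. The next
lemma does not use planarity.

\begin{lemma}\label{lem:strip}
  There is a constant $g=g(\eps)\ge 1$ such that in any strip one can
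  find, in polynomial time, a subgraph $H\supseteq C$ of length at most
  $g\cdot\len(S)$ that $\alpha$-preserves $V(C)$.
\end{lemma}
\begin{proof}
  Let $d$ denote distance in $R$, and call $w(v)=d(v,N)$ the \emph{width}
  at $v$. Note that $N$ is a shortest path in $R$. Indeed, an $x$--$y$
  path that is not itself a shortcut contains none, so by
  Proposition~\ref{prop:flat} its length is at least
  $\len(S)/(1+\delta)>\len(N)$.

  \head{Columns.} Scan $S$ from $x$ to $y$. The vertex $x$ is an
  \emph{anchor}, and a later vertex $v$ becomes an anchor if its distance
  along $S$ from the previous anchor exceeds $\delta w(v)$. Since
  $w(x)=0$,
  \begin{equation}\label{eq:sum}
    \sum_{\text{anchors }a}w(a)\le\len(S)/\delta .
  \end{equation}
  The anchor \emph{of} a vertex $v$ of $S$ is the last anchor $a$ at or
  before $v$. It satisfies
  \begin{equation}\label{eq:anchor}
    \len(S[a,v])\le\delta w(v),
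    \qquad\text{and hence}\qquad |w(a)-w(v)|\le\delta w(v).
  \end{equation}
  The \emph{column} of an anchor $a$ is a shortest path from $a$ to $N$.

  \head{Portals.} For an anchor $a$, put $r_a=4w(a)/\delta$. Among the
  vertices $v$ of $C$ with $d(a,v)\le r_a$, choose a maximal set whose
  members are pairwise more than $\delta w(a)$ apart along $C$. These are
  the \emph{portals} of $a$.

  To count them, let $b$ be the end of the column of $a$ on $N$. We claim
  that every portal $v$ is within distance $2r_a$, along $C$, of one of
  $a,b,x,y$. If $v$ is on $N$, then
  $\len(N[v,b])=d(v,b)\le r_a+w(a)\le 2r_a$. If $v$ is on $S$, follow a
  shortest path from $v$ to $a$, and stop at its first vertex $z$ in
  $\{a,x,y\}$. The part traversed does not contain both $x$ and $y$, so
  it contains no shortcut, and $\len(S[v,z])\le(1+\delta)r_a$ by
  Proposition~\ref{prop:flat}. Thus the portals lie on four subpaths of
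  $C$, each of length at most $16w(a)/\delta$, and there are at most
  $m=4(16/\delta^2+1)$ of them.

  \head{The subgraph $H$.} Let $H$ consist of $C$, all the columns, and a
  minimum Steiner tree in $R$ for every nonempty set of at most $k$
  portals of the same anchor. As $k$ is fixed, these trees can be found
  in polynomial time \cite{DW}. An anchor $a$ contributes at most $m^k$
  trees, each of length at most $kr_a$. By \eqref{eq:sum},
  \[
    \len(H)\le 2\len(S)+\sum_a\bigl(w(a)+m^kkr_a\bigr)\le g\cdot\len(S),
    \qquad\text{where } g=2+\frac{1+4km^k/\delta}{\delta}.
  \]

  \head{Rerouting a tree.} Let $K\subseteq R$ be a tree of length $\ell$,
  and let $Y\subseteq V(K)\cap V(C)$ have between $1$ and $k$ vertices.
  We show that $H$ connects $Y$ with length at most $(1+\eps)\ell$. This
  proves the lemma: given $F\subseteq R$, apply Lemma~\ref{lem:bd} to a
  spanning tree of each component that meets $C$, with $X$ the set of its
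  vertices on $C$, and reroute each $K_j$.

  \emph{Case 1: $K$ misses $N$.} Then $Y\subseteq V(S)$, and $K$ contains
  no shortcut because it misses $x$. By Proposition~\ref{prop:flat}, a
  subpath of $S$ of length at most $(1+\delta)\ell$ connects $Y$.

  From now on $K$ meets $N$, so $w(v)\le\ell$ for all $v\in Y$. We will
  join each $v\in Y$ to some vertex $v'$ by a path in $H$ of length at
  most $2\delta\ell$, in such a way that $H$ contains a minimum Steiner
  tree of $R$ for $Y'=\{v':v\in Y\}$. This is enough. The tree $K$
  together with these paths connects $Y'$, so that Steiner tree has
  length at most $\ell+2k\delta\ell$. Adding the paths to it connects $Y$
  in $H$ with length at most $\ell+4k\delta\ell=(1+\eps)\ell$.

  \emph{Case 2: $w(v)\le\delta\ell$ for all $v\in Y$.} If $v$ is on $N$,
  let $v'=v$. Otherwise walk along $S$ to the anchor of $v$, and then
  along its column to a vertex $v'$ of $N$. By \eqref{eq:anchor}, this
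  walk has length at most $(1+2\delta)w(v)\le 2\delta\ell$. Since $Y'$
  lies on the shortest path $N$, a subpath of $N$ is a minimum Steiner
  tree for $Y'$.

  \emph{Case 3: $w(u)>\delta\ell$ for some $u\in Y$.} Then $u$ is on $S$;
  let $a$ be its anchor. By \eqref{eq:anchor}, we have
  $\delta\ell/2\le w(a)\le 2\ell$, and every $v\in Y$ satisfies
  \[
    d(a,v)\le\delta w(u)+\ell\le 2\ell\le r_a .
  \]
  By the maximality of the set of portals, $v$ is within distance
  $\delta w(a)\le 2\delta\ell$, along $C$, of a portal $v'$ of $a$. By
  construction, $H$ contains a minimum Steiner tree for $Y'$.
\end{proof}

\subsection{From Strips to Planar Graphs}

\begin{lemma}\label{lem:disc}
  Let $G$ be drawn without crossings in a closed disc, so that it meets
  the boundary of the disc exactly in a path $P$. In polynomial time one
  can find a subgraph $H\supseteq P$ of length at most
  $(2g/\delta)\len(P)$ that $\alpha$-preserves $V(P)$.
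\end{lemma}
\begin{proof}
  We use induction on the number of edges. If $P$ has no shortcut, then
  $H=P$ works by Proposition~\ref{prop:flat}. Otherwise choose a shortcut
  $N$, with ends $x$ and $y$, for which $S=P[x,y]$ is minimal under
  inclusion, and subject to this as short as possible. It can be found by
  one shortest path computation for each pair of vertices of $P$.

  The path $N$ divides the disc into two closed discs that intersect in
  $N$. Let $R$ be the part of $G$ in the disc bounded by $S\cup N$, and
  let $G'$ be the part in the other. Since $R$ meets $P$ only in $S$, a
  shortcut of $S$ in $R$ is a shortcut of $P$ in $G$. By the choice of
  $N$, therefore, $R$ is a strip with shortest shortcut $N$. Let $H_R$ be
  the subgraph given by Lemma~\ref{lem:strip}.

  The graph $G'$ has fewer edges than $G$. It meets the boundary of its
  disc in the path $P'$ obtained from $P$ by replacing $S$ with $N$. Let
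  $H'$ be the subgraph given by induction, and put $H=H_R\cup H'$.
  Because $N$ is a shortcut,
  $\len(P)-\len(P')=\len(S)-\len(N)\ge(\delta/2)\len(S)$. Hence
  \[
    \len(H)\le g\cdot\len(S)+(2g/\delta)\len(P')\le(2g/\delta)\len(P).
  \]

  Given $F\subseteq G$, let $F_1$ consist of its edges in $R$, and $F_2$
  of its other edges, which are in $G'$. Replace $F_1$ by a subgraph of
  $H_R$ and $F_2$ by a subgraph of $H'$, each at most $\alpha$ times as
  long, preserving the connections on $S\cup N$ and on $P'$ respectively.
  A path in $F$ between two vertices of $P$ can pass between $F_1$ and
  $F_2$ only at vertices of $N$. So it splits into paths in $F_1$ with
  ends on $S\cup N$ and paths in $F_2$ with ends on $P'$. The ends of
  each such piece remain connected.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:spanner}}
  We may assume that $T$ has an edge. Embed $G$ in the sphere and cut the
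  sphere open along $T$. This gives a graph $G^\circ$ in a closed disc
  whose boundary is a cycle, the Euler tour of $T$. Each edge of $T$ has
  two copies on this cycle, each vertex $v$ of $T$ has $\deg_T(v)$
  copies on it, and all other vertices and edges have one copy. Enlarge
  the disc slightly across one edge of the cycle. Now $G^\circ$ meets the
  boundary in a path $P$ of length at most $2\len(T)$, which contains all
  copies of the vertices of $T$ and a copy of each edge of $T$. Apply
  Lemma~\ref{lem:disc} to get $H^\circ$, and let $H_T$ be its image in
  $G$. Then $T\subseteq H_T$ and $\len(H_T)\le(4g/\delta)\len(T)$.

  Given $F\subseteq G$, form $F^\circ\subseteq G^\circ$ by taking one
  copy of each edge of $F$. Replace $F^\circ$ by a subgraph of $H^\circ$,
  at most $\alpha$ times as long, that preserves its connections on $P$.
  Let $F'\subseteq H_T$ be the image of this subgraph. A path in $F$
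  between two vertices of $T$ splits at the vertices of $T$ into pieces,
  and each piece lifts to a path in $F^\circ$ with ends on $P$. Hence
  $F'$ connects the ends of each piece, and so the ends of the path. Thus
  $H_T$ $\alpha$-preserves $V(T)$. Running the construction with $\eps/3$
  in place of $\eps$ makes $\alpha\le 1+\eps$.
\end{proofof}

\appendix

\section{Trees with Few Terminals: A Proof of Lemma~\ref{lem:bd}}
\label{app:bd}

This is the argument of Borchers and Du \cite{BD}. Put $q=1/\eps$, and
assume $|X|\ge 2$. We may suppose that $K$ is rooted, that every inner
vertex has a left and a right child, and that the leaves are exactly $X$.
To arrange this, attach each terminal by a new edge of length zero,
discard the branches without terminals, split vertices of high degree
using edges of length zero, suppress vertices of degree two, and subdivide
one edge to make a root. A subtree of the new tree corresponds to a
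subtree of the old one of no greater length.

For an inner vertex $v$, let $P_v$ be the path that goes from $v$ to its
left child and then follows right children down to a leaf. These paths are
edge-disjoint. Hence for some $i\in\{0,\dots,q-1\}$, the paths $P_v$ with
$v$ at depth congruent to $i$ modulo $q$ have total length at most
$\len(K)/q$. For a leaf $v$, let $P_v$ be the trivial path.

Cut $K$ at the inner vertices of these depths. This divides its edges into
pieces, each a binary tree of height at most $q$, and so with at most
$2^q=k$ leaves. Form $K_j$ by adding to the $j$th piece the path $P_v$ for
each leaf $v$ of the piece, and let $Y_j$ be the set of lower ends of
these paths. Then $\sum_j\len(K_j)\le(1+1/q)\len(K)$. The set $Y_j$
contains a terminal at or below each leaf of its piece. By induction from
the bottom, the sets belonging to a piece and to the pieces below it
connect all terminals below the root of that piece. Applied to the top
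piece, this shows that the hypergraph is connected.
\hspace*{\fill}$\Box$

\end{document}
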